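\documentclass[aps,groupedaddress,letterpaper,twocolumn,secnumarabic]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{dummy}{Dummy}[section]
\newtheorem{definition}[dummy]{Definition}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[dummy]{Remark}
\newenvironment{remark}{\begin{rem}}{\hfill$\Diamond$\end{rem}}

\newcommand\bC{\mathbb C}
\newcommand\bR{\mathbb R}
\newcommand\bS{\mathbb S}
\newcommand\bZ{\mathbb Z}
\newcommand\CP{\mathbb{CP}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cR{\mathcal R}
\newcommand\cV{\mathcal V}
\newcommand\sW{s\mathcal W}
\newcommand\rB{\mathrm B}
\newcommand\rH{\mathrm H}
\newcommand\rU{\mathrm U}
\newcommand\SO{\mathrm{SO}}
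\newcommand\Spin{\mathrm{Spin}}
\newcommand\Kthree{\mathrm{K3}}
\newcommand\Vect{\mathbf{Vec}}
\newcommand\SVec{\mathbf{SVec}}
\newcommand\SRep{\mathbf{SRep}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Fun{Fun}

\begin{document}
\title{On the limits of the categorical classification of topological orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{Abstract.}
Gapped topological phases modulo invertible phases are expected to be classified by multifusion $n$-categories with trivial centre. We show that this expectation, applied to the unitary field theories of such phases, fails in every spacetime dimension at least five. The counterexamples are bosonic finite gauge theories whose partition functions agree, even in absolute value, with those of no multifusion $n$-category, whether bosonic or fermionic and whatever its anomaly. In $4{+}1$ dimensions we find the exact criterion: a bosonic gauge theory is described by a fusion $4$-category if and only if the gauge charge of the K3 surface is a cube. The obstruction comes from the absence of $3$-torsion in the Witt group of braided fusion categories. We also give, in each dimension at least five, two unitary theories which have the same category of operators and do not differ by an invertible theory.
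\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and summary of results}

Kong and Wen proposed that a gapped topological phase is determined, up to invertible phases, by the higher category of its excitations \cite{KW}. Johnson-Freyd turned this into a definition: a $D$-dimensional \emph{topological order} is a multifusion $(D{-}1)$-category with trivial centre \cite{JF}. He proved that these are the same as anomalous framed fully extended TQFTs valued in linear higher categories. In \cite[\S3]{JF} he also gave a physical argument for the equation
\begin{equation}\label{eq.main}
\{\text{topological orders}\}\overset{?}{=}
\frac{\{\text{topological phases}\}}{\{\text{invertible phases}\}}.
\end{equation}
This equation is what makes the classification of fusion categories a statement about matter. The purpose of this article is to show that it fails for $D\geq5$.

We do not need a general definition of ``phase.'' The counterexamples belong to a class of theories that any such definition is expected to contain, namely gauged symmetry-protected phases \cite{Kap,FH}.

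\begin{definition}\label{defn.gauge}
A $D$-dimensional \emph{gauge theory} is a finite group $G$ together with a character $\omega$, the \emph{action}, from $\Omega_D^{\SO}(\rB G)$ (the \emph{bosonic} case) or $\Omega_D^{\Spin}(\rB G)$ (the \emph{fermionic} case) to $\rU(1)$. Its partition function on a closed connected manifold is
\[
Z_{G,\omega}(M)=\frac1{|G|}\sum_{\rho:\pi_1M\to G}\omega(M,\rho).
\]
\end{definition}

These theories are reflection positive, have a unique local ground state, and admit a topological (Dirichlet) boundary condition.

An anomalous theory has no numerical partition function, but the stack of the theory with its mirror image does. For a topological order $\cA$, this stack is the absolute framed TQFT whose value on a point is the underlying $(D{-}1)$-category of $\cA$ (\S\ref{subsec.norm}). We write $Z_\cA$ for its partition function.

\begin{definition}\label{defn.describes}
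A topological order $\cA$, bosonic or fermionic, \emph{describes} the gauge theory $(G,\omega)$ if $Z_\cA(M)=|Z_{G,\omega}(M)|^2$ for all closed framed $D$-manifolds~$M$.
\end{definition}

This is deliberately a weak requirement. It asks nothing about operators, and it is blind to anomalies and to invertible phases. It would hold if $\cA$ corresponded to $(G,\omega)$ under \eqref{eq.main}.

When $D=5$, define the \emph{K3 charge} of $\omega$ to be the character
\[
\lambda_\omega:G\to\rU(1),\qquad
\lambda_\omega(g)=\omega(\Kthree\times S^1_g),
\]
where $S^1_g$ is the circle with bounding spin structure and holonomy $g$. Our main results are as follows.
\begin{itemize}
\item A bosonic $(4{+}1)$-dimensional gauge theory is described by a topological order if and only if $\lambda_\omega$ is the cube of a character of $G$ (Theorem~\ref{thm.five}). For $G=\bZ_3^r$, exactly one action in $3^r$ passes this test.
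\item For every $D\geq5$ there is a bosonic gauge theory which no topological order describes (Theorem~\ref{thm.higher}). There is none when $D\leq4$.
\item For every $D\geq5$ there are two bosonic gauge theories with the same fusion category of operators which do not differ by an invertible theory (Theorem~\ref{thm.unfaithful}).
\end{itemize}
The third statement is elementary. The first two rest on Theorem~\ref{thm.obstruction}, an obstruction valid for all gauge groups in all dimensions $D\geq5$.

Section~\ref{sec.framed} collects what we need about framed theories, and shows that a five-dimensional partition function determines the gauge group and the framed part of the action. Section~\ref{sec.K3} proves the obstruction. The idea is that $\Kthree\times S^1_g$ is bordant to a framed manifold when $g$ has order $3$, and that a categorical action can be nontrivial on this manifold only if the Witt group has an element of order $3$. There is no such element \cite{DNO}. Section~\ref{sec.dims} draws the consequences dimension by dimension.

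\begin{remark}\label{rem.prior}
It is known that linear higher categories are not a universal target for field theories. Freed, Scheimbauer and Teleman enlarge the $3$-category of fusion categories, and use the enlargement to construct a four-dimensional $\bZ_3$ gauge theory that does not come from a fusion $2$-category \cite[Appendix~A]{FST}. That example depends on the framing. A universal target in all dimensions has been announced by Johnson-Freyd and Reutter (see \cite{FST}). Algebraic and cobordism classifications of anomalies are compared in \cite{JFY,DYY1}. What is added here is that the discrepancy affects oriented, reflection positive theories, that no choice of fusion category reproduces even their partition functions, and that in five dimensions it can be located exactly.

Several ingredients are borrowed. The manifold $\Kthree\times S^1$ is used to obstruct symmetric gapped boundaries in \cite{CO,DYY2}. The actions of \S\ref{subsec.five} are known beyond-cohomology phases; see \cite{STZ}. The construction of such phases by decorating domain walls with Walker--Wang models of finite order is due to \cite{FHH}, and our obstruction can be read as a converse to it.
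\end{remark}

\begin{remark}\label{rem.scope}
We work in the foundations of \cite{JF}, including the Cobordism Hypothesis and the results of \cite{GJF}, and we use the standard formalism of finite path integrals. The statements we import are listed in \S\ref{subsec.recall}. Our theorems concern field theories. We prove nothing about lattice Hamiltonians, and we do not supply a corrected classification to replace~\eqref{eq.main}.
\end{remark}

\section{Framed theories}\label{sec.framed}

\subsection{Recollections}\label{subsec.recall}

As in \cite{JF}, $\Omega$ takes endomorphisms of the unit and $\Sigma$ is Karoubi-completed delooping. Put
\[
\cV_D=\Sigma^{D-1}\SVec .
\]
This is the symmetric monoidal $D$-category of fully dualizable $(D{-}1)$-supercategories, and $\Omega\cV_D=\cV_{D-1}$. Bosonic objects are viewed in $\cV_D$ by extension of scalars along $\Vect\to\SVec$, which does not change partition functions. A framing of a $D$-manifold is a trivialization of its tangent bundle. The sphere $S^k_b$ carries the framing that it inherits as the boundary of a disk.

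\begin{enumerate}
\item[(R1)] Every $X\in\cV_D$ determines a framed TQFT $Z_X$ \cite{Lur}. Its compactification $M\mapsto Z_X(M\times N)$ on a closed $k$-manifold $N$ is the theory determined by $Z_X(N)\in\cV_{D-k}$.

\item[(R2)] If $X\neq0$, then $\End(X)=X\boxtimes X^*$ is a topological order, and $\Omega^k\End(X)=Z_X(S^k_b)$ \cite[\S\S3.2, 4.3]{JF}. The point operators $\Omega^{D-1}\End(X)$ form a semisimple supercommutative algebra, hence a purely even algebra $\bC^m$. Its minimal idempotents split $X$ into $m$ indecomposable summands.

\item[(R3)] If a topological order $\cA$ has only trivial line operators, then $\cA=\Sigma^2\Omega^2\cA$ \cite[Theorem~5]{JF}.

\item[(R4)] Let a finite group $K$ act on $Y\in\cV_D$. Then $Z_Y$ is defined on framed manifolds with $K$-bundles. The limit and colimit of $Y:\rB K\to\cV_D$ agree. Writing $X=\bigoplus_{\rB K}Y$ for either one, we have
\[
Z_X(M)=\frac1{|K|}\sum_{\rho:\pi_1M\to K}Z_Y(M,\rho)
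\]
for closed connected $M$. Likewise, $Z_X(M)$ is additive under direct sums of $X$. See \cite[\S\S3, 8]{FHLT} and \cite[Appendix~A]{FMT}.

\item[(R5)] Let $\Pic_D$ be the spectrum of invertible objects of $\cV_D$. If $Y$ in (R4) is invertible, then the action is a map of spectra $\Sigma^\infty\rB K_+\to\Pic_D$. The induced map
\[
\pi_D^s(\rB K_+)\to\pi_D\Pic_D=\bC^\times
\]
sends $[M,\rho]$ to $Z_Y(M,\rho)$ \cite[\S2.5]{Lur}.

\item[(R6)] We have $\pi_2\Pic_5=0$ and $\pi_1\Pic_5=\sW$, the Witt group of slightly degenerate braided fusion categories \cite[\S5.3]{JF}. The group $\sW$ has no odd torsion \cite[\S5]{DNO}.
\end{enumerate}

We also use the stable stems $\pi_3^s=\bZ_{24}$ and $\pi_4^s=\pi_5^s=0$. The last gives $\pi_5^s(\rB K_+)=\pi_5^s(\rB K)$, which is a finite group.

\subsection{The mirror stack}\label{subsec.norm}

The underlying $(D{-}1)$-category of a topological order $\cA$ lies in $\cV_D$, by the first proof of \cite[Theorem~1]{JF}. Thus (R1) defines the function $Z_\cA$ used in Definition~\ref{defn.describes}.

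To interpret it, recall from \cite[Theorem~3]{JF} that the anomalous theory of $\cA$ is the bimodule $\cA:\mathbf 1\to\cA$. Composing this bimodule with its adjoint gives a slab of the anomaly theory, with the theory on one face and its mirror image on the other. The composite is $\cA\boxtimes_\cA\cA=\cA$. When there is no anomaly, we have $\cA=\End(X)$ and $Z_\cA=Z_XZ_{X^*}$.

\begin{lemma}\label{lemma.DW}
Suppose there is a class $\alpha\in\rH^D(\rB G;\rU(1))$ such that $\omega(M,\rho)=\langle\rho^*\alpha,[M]\rangle$ for all framed $M$. Then a bosonic fusion $(D{-}1)$-category with trivial centre describes $(G,\omega)$.
\end{lemma}

\begin{proof}
The class $\alpha$ is an action of $G$ on the unit object of $\Sigma^{D-1}\Vect$. Let $X$ be the resulting sum over $\rB G$. By (R4), $Z_X=Z_{G,\omega}$ on framed manifolds. Duality exchanges limits and colimits, so $X^*$ is the sum associated with $\alpha^{-1}$, and $Z_{X^*}$ is the complex conjugate of $Z_X$. Take $\cA=\End(X)$.
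\end{proof}

Here and in \S\ref{subsec.low} we assume $D\geq3$, so that $Z_X(S^{D-1}_b)=\bC$ and $\cA$ is fusion. In lower dimensions the same proof gives a multifusion category.

\subsection{Recovering the action}

By a \emph{pair} we mean a finite group $K$ together with a character $\tau:\pi_5^s(\rB K)\to\bC^\times$. The formula of Definition~\ref{defn.gauge} gives a function $Z_{K,\tau}$ on closed connected framed $5$-manifolds. A morphism of pairs $(\pi,\theta)\to(K,\tau)$ is a homomorphism $\rho:\pi\to K$ with $\rho^*\tau=\theta$.

\begin{lemma}\label{lemma.realize}
For every finite group $\pi$ and every $a\in\pi_5^s(\rB\pi)$, there is a closed connected framed $5$-manifold $M$ with an isomorphism $\pi_1M\cong\pi$ whose classifying map represents $a$.
\end{lemma}

\begin{proof}
Represent $a$ by a nonempty stably framed manifold $M\to\rB\pi$. Framed surgeries on $0$-spheres make $M$ connected and $\pi_1M\to\pi$ surjective. The kernel is finitely generated, and framed surgeries on circles kill it.

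It remains to destabilize the framing. The only obstruction is a class $o(M)$ in $\rH^5(M;\pi_5(\SO/\SO(5)))=\bZ_2$. It is the degree mod $2$ of the Gauss map $M\to S^5$ of a framing of $TM\oplus\bR$, and it satisfies
\[
o(M\#M')=o(M)+o(M')+1;
\]
see \cite{BK}. The manifold $S^2\times S^3$ is parallelizable, so if $o(M)\ne0$ we replace $M$ by $M\#(S^2\times S^3)$. This does not change $\pi_1$. It does not change the bordism class either, since $\pi_5^s=0$.
\end{proof}

The next proof is Lov\'asz's argument by counting homomorphisms \cite{Lov}. For related uses in field theory, see \cite{RSP,SW}.

\begin{proposition}\label{prop.indep}
The functions $Z_{K,\tau}$ attached to pairwise nonisomorphic pairs are linearly independent.
\end{proposition}

\begin{proof}
Let $P_j=(K_j,\tau_j)$ be finitely many pairwise nonisomorphic pairs, and suppose that $\sum_jc_j|K_j|\,Z_{P_j}=0$. By Lemma~\ref{lemma.realize}, for every finite group $\pi$ we have
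\[
\sum_jc_j\sum_{\rho:\pi\to K_j}\rho^*\tau_j=0
\]
as a function on $\pi_5^s(\rB\pi)$. Distinct characters are linearly independent. Hence, for every pair $P$,
\begin{equation}\label{eq.hom}
\sum_jc_j\,h(P,P_j)=0,
\end{equation}
where $h$ counts morphisms of pairs.

Let $i$ count injective morphisms. Sorting morphisms by their kernels gives
\[
h\bigl((\pi,\theta),P_j\bigr)=\sum_{L,\theta'}i\bigl((\pi/L,\theta'),P_j\bigr),
\]
where $L$ runs over normal subgroups of $\pi$, and $\theta'$ runs over characters that pull back to $\theta$. The only term with $L=1$ is $i((\pi,\theta),P_j)$. By induction on $|\pi|$, equation \eqref{eq.hom} therefore holds with $i$ in place of $h$.

Suppose some coefficient is nonzero, and choose $l$ with $c_l\neq0$ and $|K_l|$ maximal. If $c_j\ne0$, then any injective morphism $P_l\to P_j$ is an isomorphism, which forces $j=l$. Taking $P=P_l$ gives $c_l\,i(P_l,P_l)=0$, a contradiction.
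\end{proof}

\section{The K3 obstruction}\label{sec.K3}

\subsection{Moore classes}

Let $C=S^1\cup_3e^2$ be the mod $3$ Moore spectrum with bottom cell in degree $1$.

\begin{lemma}\label{lemma.kappa}
There is an element $\kappa\in\pi_5(C)$ whose image in $\pi_5(\mathrm{MSpin}\wedge C)$ is the product of $[\Kthree]$ with the bottom cell.
\end{lemma}

\begin{proof}
Let $Q$ be the cofibre of the unit map $\bS\to\mathrm{MSpin}$. Since $\rB\Spin$ is $3$-connected, the Thom and Hurewicz theorems give $\pi_4Q=\rH_4(\rB\Spin)=\bZ$. Consider the exact sequence
\[
\Omega_4^{\Spin}\to\pi_4Q\to\pi_3^s\to\Omega_3^{\Spin}=0.
\]
The first group is generated by $[\Kthree]$, and $\pi_3^s=\bZ_{24}$. So $[\Kthree]$ maps to $24$ times a generator of $\pi_4Q$. The bottom cell of $C$ has order $3$. Its product with $[\Kthree]$ therefore vanishes in $\pi_5(Q\wedge C)$, and hence lifts to $\pi_5(C)$.
\end{proof}

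A \emph{Moore class} of a finite group $K$ is an element $u_*\kappa\in\pi_5^s(\rB K)$, where $u:C\to\Sigma^\infty\rB K$ is any map of spectra.

\begin{lemma}\label{lemma.cube}
Let $(G,\omega)$ be a five-dimensional gauge theory. If $\omega$ is trivial on the images of all Moore classes, then $\lambda_\omega$ is a cube.
\end{lemma}

\begin{proof}
Let $g$ be an element of $\rH_1(G)=\pi_1^s(\rB G)$ with $3g=0$. Then $g$ extends to a map $u:C\to\Sigma^\infty\rB G$. By Lemma~\ref{lemma.kappa}, the spin bordism class of $u_*\kappa$ is $[\Kthree\times S^1_g]$. So $\lambda_\omega$ is trivial on the kernel of multiplication by $3$ on $\rH_1(G)$. By Pontryagin duality, this says exactly that $\lambda_\omega$ is a cube.
\end{proof}

\begin{lemma}\label{lemma.witt}
Let $K$ act on an invertible object of $\cV_5$. The resulting character of $\pi_5^s(\rB K)$ is trivial on all Moore classes.
\end{lemma}

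\begin{proof}
By (R5), the character is induced by a map of spectra $\Sigma^\infty\rB K\to\Pic_5$. It thus suffices to show that $[C,\Pic_5]=0$. The cell structure of $C$ gives an exact sequence
\[
\pi_2\Pic_5\to[C,\Pic_5]\to\pi_1\Pic_5\xrightarrow{\,3\,}\pi_1\Pic_5 .
\]
By (R6), the first group vanishes and the last map is injective.
\end{proof}

\subsection{Recognizing gauge theories}

Lemma~\ref{lemma.witt} constrains those objects of $\cV_5$ that are built as gauge theories. An object built in some other way might still have the partition function of a gauge theory. We now rule this out, using just two values of the partition function.

The first step is the condensation of lines from \cite{LKW,LW}, in the form given in \cite[\S5.4]{JF} and \cite[\S2.1]{JFY}.

\begin{lemma}\label{lemma.ungauge}
Every indecomposable $X\in\cV_5$ has the form $\bigoplus_{\rB K}Y$, where $K$ is a finite group and $\Omega^3\End(Y)=\SVec$.
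\end{lemma}

\begin{proof}
The lines $\Omega^3\End(X)$ form a symmetric fusion supercategory. By Deligne's theorem \cite[Theorem~7]{JF}, it is the supercategory $\SRep(K)$ of representations of a finite group. Hence $X$ is a module over
\[
\cR=\Sigma^3\SRep(K)=\Fun(\rB K,\Sigma^3\SVec).
\]
The fibre functor makes $\mathbf1=\Sigma^3\SVec$ into an $\cR$-module. The group $K$ acts on this module, with $\bigoplus_{\rB K}\mathbf1=\cR$. Put $Y=\mathbf1\boxtimes_\cR X$. Since tensor products commute with colimits,
\[
\textstyle\bigoplus_{\rB K}Y=\cR\boxtimes_\cR X=X.
\]
Finally, $\End(Y)$ is the topological order obtained from $\End(X)$ by condensing the algebra of functions on $K$. Its lines are the modules over that algebra in $\SRep(K)$, and these form $\SVec$ \cite[\S2.1]{JFY}.
\end{proof}

Write $F=S^2_b\times S^2_b$. In the next statement $S^1$ carries its translation-invariant framing, so that a product with $S^1$ computes a superdimension.

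\begin{proposition}\label{prop.recognize}
Suppose that $X\in\cV_5$ satisfies
\[
Z_X(F\times S^1)=Z_X(S^4_b\times S^1).
\]
Then $Z_X=\sum_jZ_{K_j,\tau_j}$ on closed connected framed manifolds, for finitely many pairs $(K_j,\tau_j)$ such that each $\tau_j$ is trivial on all Moore classes.
\end{proposition}

\begin{proof}
Write $X=X_1\oplus\dots\oplus X_m$ with each $X_j$ indecomposable. By (R2), the right-hand side of the hypothesis equals $m$. Write $X_j=\bigoplus_{\rB K_j}Y_j$ as in Lemma~\ref{lemma.ungauge}, and let
\[
\cB_j=Z_{Y_j}(S^2_b)=\Omega^2\End(Y_j)\in\cV_3
\]
be the $2$-supercategory of surface operators of $Y_j$. Let $I_j$ be its set of indecomposable summands.

By (R1), and by (R2) applied to $\cB_j$, we have
\[
Z_{Y_j}(F)=Z_{\cB_j}(S^2_b)=\bC^{I_j}.
\]
The group $K_j$ acts on this space by permuting $I_j$. Since $F$ is simply connected, (R4) gives
\[
Z_{X_j}(F\times S^1)=\frac1{|K_j|}\sum_{k\in K_j}\operatorname{tr}\bigl(k\mid\bC^{I_j}\bigr)=|I_j/K_j|.
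\]
By hypothesis these $m$ positive integers sum to $m$, so every $K_j$ acts transitively on $I_j$.

The unit object of $\cB_j$ is simple, so it lies in a single summand. That summand is fixed by $K_j$, which acts monoidally. Therefore $|I_j|=1$, that is, $\cB_j$ is indecomposable.

A Karoubi complete additive full subcategory of a dualizable higher category is a direct summand \cite[\S2.3]{JF}. Applying this to $\Sigma\Omega\cB_j\subset\cB_j$ gives $\cB_j=\Sigma\Omega\cB_j=\Sigma\SVec$. Now (R3) shows that
\[
Y_j\boxtimes Y_j^*=\End(Y_j)=\Sigma^2\cB_j=\Sigma^3\SVec .
\]
So $Y_j$ is invertible. By (R4) and (R5), $Z_{X_j}=Z_{K_j,\tau_j}$, where $\tau_j$ is the character of the action on $Y_j$. It is trivial on Moore classes by Lemma~\ref{lemma.witt}.
\end{proof}

\subsection{The obstruction in all dimensions}

Let $(G,\omega)$ be a gauge theory of dimension $D\geq5$. Let $N$ be a closed connected framed $(D{-}5)$-manifold, and let $\phi:\pi_1N\to G$ be a homomorphism with centralizer $G_\phi$. The formula
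\[
\omega_\phi(M,\rho)=\omega(M\times N,\rho\cdot\phi)
\]
defines a five-dimensional gauge theory $(G_\phi,\omega_\phi)$. When $D=5$, the manifold $N$ is a point and this is the original theory.

\begin{theorem}\label{thm.obstruction}
Let $(G,\omega)$ be a bosonic or fermionic gauge theory of dimension $D\geq5$. Suppose that either
\begin{enumerate}
\item[(a)] some $X\in\cV_D$ has $Z_X=Z_{G,\omega}$ on closed framed manifolds, or
\item[(b)] some topological order describes $(G,\omega)$.
\end{enumerate}
Then, for every $N$ and $\phi$, the K3 charge of $\omega_\phi$ is the cube of a character of $G_\phi$.
\end{theorem}

\begin{proof}
Assume (a), and put $X'=Z_X(N)\in\cV_5$. A homomorphism $\pi_1(M\times N)\to G$ consists of a homomorphism $\phi:\pi_1N\to G$ and a homomorphism $\pi_1M\to G_\phi$. Grouping the $\phi$ into conjugacy classes gives
\begin{equation}\label{eq.reduce}
Z_{X'}(M)=\sum_{[\phi]}Z_{G_\phi,\omega_\phi}(M)
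\end{equation}
for every closed connected framed $5$-manifold $M$.

Both $F$ and $S^4_b$ are simply connected, and both are stably framed boundaries because $\pi_4^s=0$. So every summand in \eqref{eq.reduce} takes the value $1$ on $F\times S^1$ and on $S^4_b\times S^1$. Proposition~\ref{prop.recognize} therefore applies to $X'$, and gives
\[
\sum_{[\phi]}Z_{G_\phi,\omega_\phi}=\sum_jZ_{K_j,\tau_j}.
\]
By Proposition~\ref{prop.indep}, each $(G_\phi,\omega_\phi)$, restricted to framed bordism, is isomorphic to some $(K_j,\tau_j)$. Hence $\omega_\phi$ is trivial on Moore classes, and its K3 charge is a cube by Lemma~\ref{lemma.cube}.

Now assume that $\cA$ describes $(G,\omega)$. The function $|Z_{G,\omega}|^2$ is the partition function of the gauge theory with group $G\times G$ and action
\[
(M,\rho,\rho')\mapsto\omega(M,\rho)\,\omega(M,\rho')^{-1}.
\]
This theory satisfies (a), with $X$ the underlying category of $\cA$. Apply the first case to $(\phi,\phi)$. It shows that
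\[
(g,g')\mapsto\lambda_{\omega_\phi}(g)\,\lambda_{\omega_\phi}(g')^{-1}
\]
is a cube on $G_\phi\times G_\phi$. Restricting to the first factor completes the proof.
\end{proof}

\section{Comparison by spacetime dimension}\label{sec.dims}

\subsection{Dimensions up to $3{+}1$}\label{subsec.low}

The groups $\Omega_k^{\SO}$ vanish for $k=1,2,3$. So for $D\leq4$ we have
\[
\Omega_D^{\SO}(\rB G)=\Omega_D^{\SO}\oplus\rH_D(G).
\]
A framed manifold is an oriented boundary, because its characteristic numbers vanish. Thus every bosonic action agrees on framed manifolds with a cohomology class. By Lemma~\ref{lemma.DW}, every bosonic gauge theory of dimension at most $4$ is described by a topological order.

\subsection{Dimension $4{+}1$}\label{subsec.five}

Write $\widehat G=\hom(G,\rU(1))$. For a bosonic action it is convenient to also use the character
\[
\nu_\omega(g)=\omega(\CP^2\times S^1_g).
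\]
In $\Omega_4^{\SO}$ we have $[\Kthree]=-16[\CP^2]$, so $\lambda_\omega=\nu_\omega^{-16}$. In particular, $\lambda_\omega$ is a cube if and only if $\nu_\omega$ is.

\begin{theorem}\label{thm.five}
For a bosonic five-dimensional gauge theory $(G,\omega)$, the following are equivalent.
\begin{enumerate}
\item Some topological order, bosonic or fermionic, describes $(G,\omega)$.
\item The K3 charge $\lambda_\omega$ is a cube in $\widehat G$.
\item On framed manifolds, $\omega$ agrees with a class in $\rH^5(\rB G;\rU(1))$.
\item Some bosonic fusion $4$-category with trivial centre describes $(G,\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm.obstruction} gives (1)$\Rightarrow$(2), Lemma~\ref{lemma.DW} gives (3)$\Rightarrow$(4), and (4)$\Rightarrow$(1) is immediate.

Assume (2), and write $\nu_\omega=\mu^3$. Consider the action
\[
\omega'(M,\rho)=\mu\bigl(\rho_*(p_1\cap[M])\bigr).
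\]
Since $p_1(\CP^2)=3$, we have $\nu_{\omega'}=\nu_\omega$. The Atiyah--Hirzebruch spectral sequence gives an exact sequence
\[
\rH_1(G)\to\widetilde\Omega_5^{\SO}(\rB G)\to\rH_5(G)\to0,
\]
whose first map is $g\mapsto[\CP^2\times S^1_g]$. On reduced bordism, $\omega/\omega'$ therefore factors through $\rH_5(G)$, and so is a cohomology class. Framed manifolds lie in reduced bordism and have $p_1=0$. This proves (3).
\end{proof}

To see that the criterion can fail, we need actions with prescribed charge.

\begin{lemma}\label{lemma.exists}
Every character of $G$ equals $\nu_\omega$ for some bosonic action $\omega$.
\end{lemma}

\begin{proof}
Fix $\mu\in\widehat G$. A class $[M,\rho]$ in $\widetilde\Omega_5^{\SO}(\rB G)$ carries the flat line bundle with holonomy $\mu\rho$. Since $\widetilde\Omega_5^{\SO}(\CP^\infty)=0$, this bundle extends over an oriented $6$-manifold $W$ with boundary $M$. Extend the connection so that it is flat near $M$, and let $c$ be its first Chern form. Put
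\begin{equation}\label{eq.action}
\omega(M,\rho)=\exp\left(\frac{2\pi i}{3}\int_W\bigl(c^3-c\,p_1\bigr)\right).
\end{equation}
On a closed oriented $6$-manifold, Wu's formula gives $c^3\equiv c\,p_1\pmod 3$. So \eqref{eq.action} is independent of the choices. It is a bordism invariant, because $c=0$ on a bordism with a flat connection. Extend it trivially over the summand $\Omega_5^{\SO}$.

For $M=\CP^2\times S^1_g$, take $W=\CP^2\times D^2$ with a connection pulled back from the disk. Then $c^3=0$ and $\int_Wc\,p_1=3\int_{D^2}c$. Hence $\nu_\omega=\mu^{\pm1}$, the sign depending only on the convention for holonomy. Replacing $\mu$ by $\mu^{-1}$ if necessary gives the claim.
\end{proof}

\begin{corollary}\label{cor.index}
The bosonic five-dimensional actions for $G$ that are described by topological orders form a subgroup of index $|\widehat G/\widehat G^3|$ in the group of all bosonic actions. In particular, some action is not described if and only if $3$ divides $|\rH_1(G)|$.
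\end{corollary}

\begin{proof}
By Lemma~\ref{lemma.exists}, the homomorphism $\omega\mapsto\nu_\omega$ is onto $\widehat G$. By Theorem~\ref{thm.five}, the described actions are the preimage of the subgroup of cubes.
\end{proof}

\begin{remark}\label{rem.lens}
The smallest example has $G=\bZ_3$, with action \eqref{eq.action} for a faithful $\mu$. To evaluate it on the lens space $L=S^5/\bZ_3$, take $W$ to be the disk bundle of $\mathcal O(-3)\to\CP^2$ and $c$ the hyperplane class. Then $\int c^3=-\frac13$ and $\int c\,p_1=-4$, so the action is $e^{2\pi i\cdot11/9}$ and
\[
Z_{\bZ_3,\omega}(L)=\tfrac13\bigl(1+2\cos\tfrac{4\pi}9\bigr).
\]
This theory has a topological boundary condition. Nevertheless, by Theorem~\ref{thm.obstruction}(a), it is not the Turaev--Viro theory $Z_{\Sigma\cC}$ of any multifusion $3$-category or $3$-supercategory $\cC$.
\end{remark}

\subsection{Higher dimensions}

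\begin{theorem}\label{thm.higher}
For every $D\geq5$ there is a bosonic $D$-dimensional gauge theory, with gauge group an abelian $3$-group, which is described by no bosonic or fermionic topological order.
\end{theorem}

\begin{proof}
Put $k=D-5$ and $A_r=(\bZ_{3^r})^k$. Let $\phi_r:T^k\to\rB A_r$ classify the reduction map $\bZ^k\to A_r$, and let $g$ generate $\bZ_3$. We claim that for large $r$ the class
\[
x_r=[\Kthree\times S^1_g\times(T^k,\phi_r)]
\]
is nonzero in $\Omega_D^{\SO}(\rB\bZ_3\times\rB A_r)$.

Let $E=\mathrm{MSO}\wedge\rB\bZ_3$. This spectrum is connective, and its homotopy groups are finite $3$-groups. For any space $U$, the group $E_*(U)$ is a natural direct summand of $\Omega_*^{\SO}(\rB\bZ_3\times U)$. By Lemma~\ref{lemma.exists}, the class $x=[\Kthree\times S^1_g]$ is nonzero in $\pi_5E$. Collapsing $T^k$ onto its top cell shows that $x\times[T^k]$ is nonzero in $E_D(T^k)$.

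For a finite abelian $3$-group $B$, the natural map
\[
\rH_*(T^k;B)\to\varprojlim_r\rH_*(\rB A_r;B)
\]
is an isomorphism. Indeed, when $B=\bZ_3$ and $k=1$, the transition maps are isomorphisms in degrees $0$ and $1$ and vanish in higher degrees. The general case follows from the K\"unneth formula and the five lemma.

Inverse limits of finite groups are exact, so induction up the Postnikov tower of $E$ gives
\[
E_D(T^k)\cong\varprojlim_rE_D(\rB A_r).
\]
The image of $x\times[T^k]$ is the sequence $(x_r)$. This proves the claim.

Take $G=\bZ_3\times A_r$ with $x_r\neq0$, and choose a character $\omega$ of $\Omega_D^{\SO}(\rB G)$ with $\omega(x_r)\neq1$. Then the K3 charge of $\omega_{\phi_r}$ is nontrivial on the element $g$ of order $3$, so it is not a cube. Theorem~\ref{thm.obstruction} completes the proof.
\end{proof}

So the left side of \eqref{eq.main} misses some theories. It also identifies theories that the right side distinguishes.

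\begin{theorem}\label{thm.unfaithful}
For every $D\geq5$ there are two bosonic gauge theories, fully extended with values in $\Sigma^{D-1}\Vect$, which have the same fusion $(D{-}1)$-category of operators, but which do not differ by an invertible oriented theory.
\end{theorem}

\begin{proof}
Put $k=D-4$ and $G=\bZ_5^k$, and let $y_1,\dots,y_k$ be the standard basis of $\rH^1(\rB G;\bZ_5)$. Embed $\bZ_5$ in $\rU(1)$ using a primitive fifth root of unity $\zeta$. Consider the trivial class and the class
\[
y_1\cdots y_k\,p_1\in\rH^D(\rB G\times\rB\SO(D);\rU(1)).
\]
Each defines a fully extended invertible theory of oriented manifolds with $G$-bundles, and hence an oriented gauge theory. The value of that gauge theory on a point depends only on the restriction of the class to $\rB G\times\{\mathrm{pt}\}$. Both restrictions are trivial. So the two theories assign the same object $X$ to a point, and have the same category of operators $\End(X)$.

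On $M=\CP^2\times T^k$, the two partition functions are
\[
\frac1{|G|}\sum_A1\qquad\text{and}\qquad\frac1{|G|}\sum_A\zeta^{3\det A},
\]
where $A$ runs over all $k\times k$ matrices over $\bZ_5$. The second has strictly smaller absolute value, because $\det$ is not constant. On the other hand, $M$ is a product with a circle. The value of any invertible theory on $M$ is therefore the superdimension of a line, which is $\pm1$.
\end{proof}

\begin{remark}
We end with an interpretation, which is not part of the proofs. In the theory of Remark~\ref{rem.lens}, three flux membranes should fuse to an $E_8$ state. The $E_8$ state is invertible, so \eqref{eq.main} asks us to discard it. But it has a framing anomaly of order $3$ \cite{FST}, and membranes can have statistics of order $3$ \cite{Feng}, so it cannot be discarded coherently. The only substitute available among fusion categories would be a Witt class of order $3$, and Lemma~\ref{lemma.witt} records that there is none.

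Two questions remain open here. Theorem~\ref{thm.obstruction} gives only a necessary condition for fermionic theories and for $D>5$. We also expect an analogous obstruction at each odd prime $p$, beginning in dimension $2p-1$. To obtain it by our method one would need an analogue of (R6) for $\Pic_{2p-1}$.
\end{remark}

\end{document}
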